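# One quadratic barrier for the large time behavior of a critical coagulation–fragmentation Hamilton–Jacobi equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mitake, Tran and Van classified the stationary solutions of the Hamilton–Jacobi equation associated with a critical coagulation–fragmentation model. They proved convergence to equilibrium when $F_0(x)/x^{2/3}$ has a limit at infinity, and they constructed a nonconvergent solution. We derive all of these results from one explicit quadratic barrier, using only calculus and the definition of a viscosity solution. The proof removes their derivative and sublinearity hypotheses. It also shows that, within their class of initial data, their sufficient condition for convergence is necessary.

## 1. The problem and the results

Put $H(p)=\frac12(p-1)(p-2)-1=\frac12p(p-3)$. We study

$$
F_t+H(F_x)+\frac Fx=0\quad\text{in }(0,\infty)^2,\qquad 0\le F(x,t)\le x. \tag{1}
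$$

This equation governs the Bernstein transform of a mass-conserving solution, of mass one, of the coagulation–fragmentation equation with multiplicative coagulation and constant fragmentation kernels [TV].

A *solution* of (1) means a continuous function $F$ on $[0,\infty)^2$, with $0\le F\le x$, that satisfies the equation in the viscosity sense [CEL]. That is, for every smooth $\psi$, the quantity $\psi_t+H(\psi_x)+F/x$ is $\le0$ at interior local maxima of $F-\psi$ and $\ge0$ at interior local minima. We write $F_0=F(\cdot,0)$. A function is *sublinear* if it is $o(x)$ as $x\to\infty$.

Define $\bar F$ on $[0,\infty)$ parametrically by

$$
x=q^3-q^2,\qquad \bar F(x)=\tfrac12(q-1)(3q-1),\qquad q\ge1, \tag{2}
$$

and define the *profiles*

$$
S_0=0,\qquad S_\infty(x)=x,\qquad S_\delta(x)=\frac1c\,\bar F(cx)\quad\text{with } c=\frac{27}{8\delta^3}\quad(0<\delta<\infty).
$$

Section 2 checks that $\bar F$ is the function given by radicals in [MTV].

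### Previously known results

Tran and Van [TV] proved that if $F_0$ is Lipschitz and sublinear with $0\le F_0\le x$, then (1) has a unique Lipschitz sublinear solution with datum $F_0$. Mitake, Tran and Van [MTV] considered data satisfying

$$
0\le F_0\le x,\qquad F_0\text{ sublinear},\qquad 0\le F_0'\le1. \tag{3}
$$

Their five main theorems can be grouped as follows.

* **(A) Classification.** Every continuous sublinear stationary solution of (1) equals $S_\delta$ for some $\delta\in[0,\infty)$.
* **(B) Convergence.** If (3) holds and $F_0(x)/x^{2/3}\to\delta\in[0,\infty]$ as $x\to\infty$, then $F(\cdot,t)\to S_\delta$ locally uniformly on $[0,\infty)$. The cases $\delta=0$, $0<\delta<\infty$ and $\delta=\infty$ are three separate theorems there.
* **(C) Nonconvergence.** There is a Lipschitz datum satisfying (3) almost everywhere, with $0<\liminf F_0/x^{2/3}<\limsup F_0/x^{2/3}<\infty$, such that $F(x_0,t)$ has no limit as $t\to\infty$ for some $x_0>0$.

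I know of no other proof of these statements. Van's recent paper [V] extends the existence theory for the coagulation–fragmentation equation up to mass one, and refers to [MTV] for the large time behavior.

### What is new

**Theorem.** *Let $F$ be any solution of (1), and define $\alpha,\beta\in[0,\infty]$ by*

$$
\alpha=\liminf_{x\to\infty}\frac{F_0(x)}{x^{2/3}},\qquad \beta=\limsup_{x\to\infty}\frac{F_0(x)}{x^{2/3}}.
$$

1. *If $\delta>\beta$, then $F(\cdot,t)\le S_\delta$ on $[0,\infty)$ for all large $t$. If $0\le\delta<\alpha$, then $F(\cdot,t)\ge S_\delta$ on $[0,\infty)$ for all large $t$.*
2. *For every $x\ge0$, $\ \liminf_{t\to\infty}F(x,t)=S_\alpha(x)$.*
3. *If $F_0$ is nondecreasing, then for every $x\ge0$, $\ \limsup_{t\to\infty}F(x,t)=S_\beta(x)$.*

Part 1 gives (B) without the derivative bound or sublinearity. Part 2 gives (A), because a stationary solution is its own lower limit. Part 3 strengthens (C) from one example to every nondecreasing datum with $\alpha<\beta$.

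The main contribution is the simpler proof. The arguments in [MTV] use the following ingredients.

* For (A): a Lipschitz estimate, almost-everywhere selection of a root of the quadratic equation for $F'$, a regularity bootstrap, integration of an ODE, and a continuation argument.
* For (B): an optimal control representation, the Hamiltonian system for optimal paths, and differentiability of $F$ along those paths. They also use the comparison principle of [TV] and the bound $0\le F_x\le1$, which [TV] obtains by parabolic approximation.
* For (C): the tools for (B), together with an inductive construction of the datum.

None of these is used here. They are all replaced by the lemma in Section 3, and the proof of the Theorem invokes no result from the literature.

The profiles, the exponent $2/3$, and the idea of squeezing $F$ between neighboring profiles come from [MTV]. The cubic behind (2) appears earlier in Degond, Liu and Pego [DLP]. Testing against a smooth barrier is a standard viscosity technique [CEL]. The new ingredient is the choice of barrier: its linear terms cancel exactly, and the singular term $F/x$ absorbs its quadratic error.

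## 2. The profiles

In (2) we have $dx/dq=q(3q-2)>0$ and $d\bar F/dq=3q-2$. Hence $\bar F$ is smooth, $\bar F(0)=0$, and for $x>0$,

$$
\bar F'(x)=\frac1q,\qquad \frac{\bar F(x)}x=\frac{3q-1}{2q^2}=-H\Big(\frac1q\Big).
$$

So $\bar F$ is a stationary solution, and $\bar F(x)/x$ decreases strictly from $1$ to $0$. Letting $q\to\infty$ in (2) gives $\bar F(x)/x^{2/3}\to\frac32$. Since $S_\delta(x)/x=\bar F(cx)/(cx)$, we obtain two properties.

**(P1)** For each $\delta\in[0,\infty]$, the profile $S_\delta$ is a smooth stationary solution with $0\le S_\delta'\le1$. The ratio $S_\delta(x)/x$ is nonincreasing, and $S_\delta(x)/x^{2/3}\to\delta$ as $x\to\infty$.

**(P2)** For $x>0$, the map $\delta\mapsto S_\delta(x)$ is continuous and strictly increasing on $[0,\infty]$. The continuity is locally uniform in $x\ge0$, since all profiles are $1$-Lipschitz.

To match the notation of [MTV], put

$$
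a_\pm=\Big(\frac{\sqrt{x+4/27}\pm\sqrt x}{2}\Big)^{1/3}.
$$

Their function vanishes at $0$ and has derivative $p=(a_+-a_-)/\sqrt x$. From $a_+^3-a_-^3=\sqrt x$ and $a_+a_-=\frac13$ we get $xp^3+p=1$. By (2), the unique real root of this cubic is $1/q$. So their function is $\bar F$.

## 3. The barrier

Fix $0<\delta<\infty$ and write $S=S_\delta$. Set

$$
\tau(x)=\int_0^x\frac{ds}{\frac32-S'(s)},\qquad
\Gamma_y=\{(x,t)\in[0,\infty)^2:\ \tau(x)+t=\tau(y)\}.
$$

By (P1), $\frac23\le\tau'\le2$. The curve $\Gamma_y$ is the characteristic of the known smooth solution $S$ issuing from $(y,0)$. It does not depend on $F$.

**Lemma.** *Let $F$ be a solution of (1), and let $y>0$.*

*(a) If $F_0(y)<S(y)$, then $F\le S$ on $\Gamma_y$.*

*(b) Let $0<\eta<1$, and let $y$ be so large that $S(y)/y\le\eta^2/108$. If $F_0\ge S$ on $[(1-\eta)y,(1+\eta)y]$, then $F\ge S$ on $\Gamma_y$.*

**Proof.** For a constant $K>0$ to be chosen, let

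$$
\phi(x,t)=K\big(\tau(x)+t-\tau(y)\big)^2.
$$

This function vanishes on $\Gamma_y$, grows quadratically as $x+t\to\infty$, and satisfies

$$
\phi_t=\big(\tfrac32-S'\big)\phi_x,\qquad \phi_x^2\le16K\phi,\qquad \phi(x,0)\ge\tfrac49K(x-y)^2. \tag{4}
$$

We have $H(p+r)=H(p)+(p-\frac32)r+\frac12r^2$ and $H(S')=-S/x$. Therefore, for $\psi=S\pm\phi$ with either sign,

$$
\psi_t+H(\psi_x)+\frac Fx=\frac12\phi_x^2+\frac{F-S}{x}. \tag{5}
$$

Put $w_\pm=\pm(F-S)-\phi$. It suffices to prove $w_+\le0$ in case (a) and $w_-\le0$ in case (b).

Since $w_\pm\le x-\phi$, both functions are $\le0$ at $x=0$ and tend to $-\infty$ as $x+t\to\infty$. So in each case we need only check the inequality at $t=0$ and exclude a positive maximum at a point with $x,t>0$.

*(a)* We have $F_0<S$ in a neighborhood of $y$. Outside that neighborhood, $x/(x-y)^2$ is bounded and $F_0-S\le x$. By (4), we can therefore choose $K$ so large that $w_+(\cdot,0)\le0$.

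At a positive interior maximum of $w_+=F-(S+\phi)$, the definition of a solution says that (5) is $\le0$. But $F>S$ at that point, so (5) is positive. This is a contradiction.

*(b)* Take $K=1/(16y)$. If $|x-y|\ge\eta y$, then $x+y\le|x-y|+2y\le3|x-y|/\eta$. By (4), (P1) and the assumption on $y$,

$$
\phi(x,0)\ge\frac{(x-y)^2}{36y}\ge\frac{\eta^2}{108}(x+y)\ge S(x+y)\ge S(x)\qquad\text{for }|x-y|\ge\eta y. \tag{6}
$$

Since $F_0\ge0$ everywhere and $F_0\ge S$ for $|x-y|\le\eta y$, it follows that $w_-(\cdot,0)\le0$.

Suppose $w_-$ has a positive interior maximum at $(x,t)$. Then $F-(S-\phi)$ has a minimum there, so (5) is $\ge0$. Using (4), at that point

$$
0\le\phi<S-F\le\frac x2\,\phi_x^2\le\frac{x}{2y}\,\phi.
$$

This forces $x>2y$. But then $\tau(x)>\tau(y)$, and (6) gives $\phi(x,t)\ge\phi(x,0)\ge S(x)$. This contradicts $\phi<S-F$. ∎

## 4. Proof of the Theorem

Let $0<\delta<\infty$. Each point $(x,t)$ lies on exactly one curve $\Gamma_y$, and $y\ge x+t/2$ because $\tau'\le2$. Conversely, for fixed $x$ and any $y\ge x$, the curve $\Gamma_y$ passes through $x$ at time $\tau(y)-\tau(x)$, which tends to infinity with $y$.

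**Part 1.** If $\delta>\beta$, then $F_0(y)<S_\delta(y)$ for all large $y$, so Lemma (a) applies for all large $y$. If $\delta<\alpha$, then Lemma (b), with $\eta=\frac12$, applies for all large $y$. Since $y\ge t/2$, both conclusions hold for all $x$ once $t$ is large. The endpoint cases $\delta=0$ and $\delta=\infty$ are just the constraint $S_0\le F\le S_\infty$.

Letting $\delta\uparrow\alpha$ and $\delta\downarrow\beta$ and using (P2), we also obtain

$$
S_\alpha(x)\le\liminf_{t\to\infty}F(x,t)\le\limsup_{t\to\infty}F(x,t)\le S_\beta(x). \tag{7}
$$

If $\alpha=0$ or $\beta=\infty$, the corresponding inequality is again the constraint.

**Part 2.** If $\alpha=\infty$, then (7) suffices. Otherwise let $\alpha<\delta<\infty$. There are arbitrarily large $y$ with $F_0(y)<S_\delta(y)$. By Lemma (a), $F(x,t)\le S_\delta(x)$ at arbitrarily large times. Let $\delta\downarrow\alpha$ and combine with (7).

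**Part 3.** If $\beta=0$, then (7) suffices. Otherwise let $0<\delta<\beta$, and choose $\eta\in(0,1)$ with $\delta(1+\eta)^{2/3}<\beta(1-\eta)^{2/3}$. Then there are arbitrarily large $y$ with

$$
F_0\big((1-\eta)y\big)\ge S_\delta\big((1+\eta)y\big).
$$

Both functions are nondecreasing, so $F_0\ge S_\delta$ on $[(1-\eta)y,(1+\eta)y]$ for these $y$. By Lemma (b), $F(x,t)\ge S_\delta(x)$ at arbitrarily large times. Let $\delta\uparrow\beta$ and combine with (7). ∎

## 5. The theorems of Mitake, Tran and Van

**Corollary A (classification).** *The continuous viscosity solutions of $H(U')+U/x=0$ on $(0,\infty)$, with $0\le U\le x$ on $[0,\infty)$, are exactly the profiles $S_\delta$, $\delta\in[0,\infty]$. In particular, the sublinear ones are $0$ and $c^{-1}\bar F(cx)$ with $c>0$.*

**Proof.** The profiles are solutions by (P1). Conversely, given $U$, the function $F(x,t)=U(x)$ solves (1), because $\psi_t=0$ at every interior local extremum of $U-\psi$. Part 2 of the Theorem gives $U=S_\alpha$. ∎

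**Corollary B (convergence).** *If $F$ is any solution of (1) and $F_0(x)/x^{2/3}\to\delta\in[0,\infty]$, then $F(\cdot,t)\to S_\delta$ locally uniformly on $[0,\infty)$.*

**Proof.** Choose $0\le\delta_-<\delta<\delta_+$, except that we take $\delta_-=0$ if $\delta=0$, and $\delta_+=\infty$ if $\delta=\infty$. Part 1 and the constraint give $S_{\delta_-}\le F(\cdot,t)\le S_{\delta_+}$ for all large $t$. Let $\delta_\pm\to\delta$ and use (P2). ∎

**Corollary C (the condition is necessary).** *Let $F$ be a solution with $F_0$ nondecreasing, as is the case under (3), and fix any $x>0$. Then $F(x,t)$ converges as $t\to\infty$ if and only if $F_0(y)/y^{2/3}$ has a limit in $[0,\infty]$ as $y\to\infty$.*

**Proof.** By Parts 2 and 3, convergence is equivalent to $S_\alpha(x)=S_\beta(x)$. By (P2), this is equivalent to $\alpha=\beta$. ∎

For an explicit instance of (C), put $\theta=\log(1+x)$ and take

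$$
F_0(x)=\frac{(1+x)^{2/3}(2+\sin\theta)-2}{3},\qquad\text{so that}\qquad
F_0'(x)=\frac{4+2\sin\theta+3\cos\theta}{9(1+x)^{1/3}}.
$$

Here $F_0(0)=0$, and $0<F_0'<1$ because $|2\sin\theta+3\cos\theta|\le\sqrt{13}<4$. Thus (3) holds, with $\alpha=\frac13$ and $\beta=1$. As in [MTV], the solution with this datum exists by the theorem of [TV] quoted in Section 1. For every $x>0$ it satisfies

$$
\liminf_{t\to\infty}F(x,t)=S_{1/3}(x)<S_1(x)=\limsup_{t\to\infty}F(x,t).
$$

This completes the proofs of (A), (B) and (C).

**Remark.** When $0<\delta<\infty$, the convergence in Corollary B also holds in relative error on the whole half-line. Indeed, $S_{\lambda\delta}(x)=\lambda^3S_\delta(x/\lambda^3)$. This is at most $\lambda^3S_\delta(x)$ for $\lambda>1$, and at least $\lambda^3S_\delta(x)$ for $0<\lambda<1$. Part 1 therefore gives

$$
\sup_{x>0}\Big|\frac{F(x,t)}{S_\delta(x)}-1\Big|\to0\qquad\text{as }t\to\infty.
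$$
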